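\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cO}{\mathcal{O}}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Generalized CP for All Finite Three-Family Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A generalized CP transformation must conjugate every irreducible representation of the flavor group that occurs in a model. We study this condition for all finite subgroups of $U(3)$, with no bound on the order. For the irreducible groups we list every CP transformation together with the representations it allows. CP can be imposed for arbitrary field content if and only if the three families form a reducible representation, or the group modulo its center is $A_4$, $(Z_k\times Z_k)\rtimes S_3$, $\Sigma(36)$, $\Sigma(216)$, $A_5$ or $\Sigma(168)$. This CP transformation is unique up to flavor transformations, and all Clebsch-Gordan coefficients can then be made real. The resulting counting formula reproduces the 574 groups found in an earlier computer scan. For $\Delta(3n^2)$ with a faithful field content, at most two inequivalent CP transformations square to a flavor transformation.
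\end{abstract}

\section{Introduction}

The three lepton mixing angles have been measured, but their values are unexplained and the leptonic CP phases are still poorly known. A finite flavor symmetry combined with a generalized CP symmetry can relate these quantities~\cite{FHZ,HLS}, see Ref.~\cite{review} for a review. In the semi-direct approach, where the neutrino sector retains $Z_2\times CP$, the mixing matrix depends on one real parameter.

Before any prediction is made, one has to know which CP transformations the flavor group admits. A CP transformation defines an automorphism of the group, and it can be imposed for arbitrary field content only if this automorphism is class-inverting~\cite{Chen}. Finite groups accordingly fall into three types~\cite{Chen,Trautner}. Type I groups have no class-inverting automorphism. Type IIA groups have one, and also have a basis with real Clebsch-Gordan coefficients. Type IIB groups have such an automorphism but no such basis.

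These questions have mostly been treated one group or one series at a time. Ding and King~\cite{DK} gave three representative CP transformations for $\Delta(3n^2)$ with $3\nmid n$ and eleven for $3\mid n$, with the field content allowed by each. They also found with \texttt{GAP} that there is no class-inverting automorphism for $3\le n\le26$, see also Ref.~\cite{HMM}. Automorphisms and CP have been studied as well for $\Delta(27)$~\cite{HLS,Nishi}, $\Delta(54)$~\cite{NRTV}, $\Delta(6n^2)$~\cite{HMM,DKN}, $D^{(1)}_{9n,3n}$~\cite{LYD} and the exceptional $\Sigma$ groups~\cite{HMV,Rong}. The widest survey known to us is that of Yao and Ding~\cite{YD}. Scanning up to order 2000, they found 574 groups with both a faithful irreducible triplet and a class-inverting automorphism. In mathematics, the analogous question has been studied for complex reflection groups~\cite{MM,Caselli,Marberg}.

In the present work we treat all finite subgroups of $U(3)$ analytically. Several entries of our classification appear for particular groups in the papers just cited. What is new is that the classification is proved complete, both in the group and in the CP transformation. It determines the type of every three-family symmetry and shows that type IIB never occurs. It also shows that every class-inverting automorphism of such a group is an involution up to an inner automorphism, a property left open for general groups in Ref.~\cite{Chen}. The only classification that we take as input is the classical one of the finite subgroups of $SU(2)$ and $SU(3)$.

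The groups and their representations are described in section~\ref{sec:groups}. All CP transformations of the irreducible groups are derived in section~\ref{sec:CP}, and the groups which admit CP for any field content in section~\ref{sec:types}. We apply the results to $\Delta(3n^2)$ and lepton mixing in section~\ref{sec:mixing} and conclude in section~\ref{sec:conclusion}. The groups are counted in Appendix~\ref{sec:count}.

\section{\label{sec:groups}The group theory of finite subgroups of $U(3)$}

Let $G\subset U(3)$ be the finite group of matrices by which the flavor symmetry acts on the three families. We write $\omega=e^{2\pi i/3}$, and $\mu_m$ for the group of scalar matrices whose entry is an $m$th root of unity. We take $G$ to be irreducible until section~\ref{sec:types}, so its center is $\mu_m$ for some $m$. Define
\begin{equation}
\hat G=U(1)\,G,\qquad S=\hat G\cap SU(3),\qquad \bar S=S/\mu_3\cong G/\mu_m\,.
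\end{equation}
For each $s\in S$ there is a phase $z$ with $zs\in G$, unique up to $\mu_m$. Hence $\chi(s)=z^m$ is a singlet of $S$, and
\begin{equation}
\label{eq:G}
G=\{zs~|~s\in S,~z^m=\chi(s)\},\qquad \chi(\omega 1)=\omega^{-m}\,.
\end{equation}
Conversely, every such triple $(S,m,\chi)$ defines a group of order $m|\bar S|$. We shall use the matrices
\begin{equation}
a=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
b=-\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
F=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix},
\end{equation}
together with $c_3=\diag(1,\omega,\omega^2)$ and $P=\diag(1,\omega,\omega)$. Complex conjugation on $\mathbb C^3$ is denoted by $K$.

The finite irreducible subgroups $S\supset\mu_3$ of $SU(3)$ are known~\cite{MBD,GL}. In a suitable basis, $S$ is either $N\rtimes\langle a\rangle$ (type C) or $N\rtimes\langle a,b\rangle$ (type D) with $N$ diagonal, or one of the six non-monomial groups
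\begin{equation}
\label{eq:primitive}
\Sigma(36\times3),\quad\Sigma(72\times3),\quad\Sigma(216\times3),\quad Z_3\times A_5,\quad Z_3\times\Sigma(168),\quad\Sigma(360\times3)\,.
\end{equation}
Each of these six is unique up to conjugation.

We also recall the irreducible representations of a group $N\rtimes H$ with $N$ abelian~\cite{Serre}. Take a character $\xi$ of $N$ and an irreducible representation $\tau$ of its stabilizer $H_\xi$, and induce $\xi\otimes\tau$ from $N\rtimes H_\xi$. We call the result $(\xi,\tau)$. All irreducible representations arise in this way, and two pairs give equivalent representations exactly when they are conjugate under $H$. The complex conjugate of $(\xi,\tau)$ is $(\xi^*,\tau^*)$.

\begin{itemize}
\item Groups of type C and D

We parameterize the diagonal matrices of $SU(3)$ by a complex number,
\begin{equation}
t(z)=\diag(t_0,t_1,t_2),\qquad t_j=\exp\Big[\frac{4\pi i}{\sqrt3}\,\mathrm{Im}(\omega^jz)\Big]\,.
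\end{equation}
Then $t(z)t(w)=t(z+w)$, and $t(z)=1$ exactly when $z$ lies in $\cO=\mathbb Z[\omega]$. Moreover
\begin{equation}
\label{eq:action}
a\,t(z)\,a^{-1}=t(\omega z),\qquad b\,t(z)\,b=t(-\bar z),\qquad K\,t(z)\,K=t(-z)\,.
\end{equation}
Since $\cO$ is a principal ideal domain, the finite diagonal groups invariant under $a$ are
\begin{equation}
N_\alpha=\{t(z)~|~\alpha z\in\cO\},\qquad |N_\alpha|=|\alpha|^2\,,
\end{equation}
with $0\ne\alpha\in\cO$. We write $\alpha\sim\beta$ if $\alpha/\beta$ is a unit. Put $\lambda=i\sqrt3\sim1-\omega$. Then $N_\lambda=\mu_3$, so $\lambda$ divides $\alpha$, and irreducibility requires $\alpha\not\sim\lambda$.

The group $N_\alpha$ is invariant under $b$ exactly when $\alpha\sim\bar\alpha$. Up to units this means
\begin{equation}
\alpha=3k~~(k\ge1)\qquad\text{or}\qquad\alpha=k\lambda~~(k\ge2)\,,
\end{equation}
with $N_{3k}=\{t\,|\,t^{3k}=1\}$ and $N_{k\lambda}=\{t\,|\,t^k\in\mu_3\}$. We set
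\begin{equation}
C_\alpha=N_\alpha\rtimes\langle a\rangle,\qquad D_\alpha=N_\alpha\rtimes\langle a,b\rangle\,.
\end{equation}
For $n=3k$ one has $C_n=\Delta(3n^2)$ and $D_n=\Delta(6n^2)$. The groups $C_{k\lambda}$ and $D_{k\lambda}$ are $C^{(1)}_{3k,k}$ and $D^{(1)}_{3k,k}$ of Ref.~\cite{GL}. For $3\nmid k$ they equal $Z_3\times\Delta(3k^2)$ and $Z_3\times\Delta(6k^2)$.

The characters fixed by $a$ are the three characters of $N_\alpha/N_{\alpha/\lambda}\cong Z_3$, which is generated by $t(1/\alpha)$. By Eq.~\eqref{eq:action},
\begin{equation}
\label{eq:fixed}
b\text{ inverts these characters if }\alpha=3k,\text{ and fixes them if }\alpha=k\lambda\,.
\end{equation}

\item Groups containing $\Delta(27)$ as a normal subgroup

Identify $\Delta(27)/\mu_3$ with $V=\mathbb F_3^2$ through $a^xc_3^y\mapsto(x,y)^T$. A unitary or antiunitary operator normalizing $\Delta(27)$ acts on $V$ by a matrix $M$. The commutator of two elements of $\Delta(27)$ is $\omega^{\pm(xy'-x'y)}$, so $\det M=1$ for unitary and $\det M=-1$ for antiunitary operators. If $M=1$, the operator multiplies $a$ and $c_3$ by powers of $\omega$. An element of $\Delta(27)$ does the same, and by Schur's lemma the two agree up to a phase. One finds
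\begin{equation}
F\mapsto J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
P\mapsto\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
K\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
and these images generate $GL(2,3)$. The operators $F$, $P$, $K$ commute with $b$, while no nonzero element of $V$ does. Hence the full normalizer modulo phases is $V\rtimes GL(2,3)$, the well-known extended Clifford group~\cite{Appleby}. The groups
\begin{equation}
\label{eq:hessian}
\Delta(27),\quad\Delta(54),\quad\Sigma(36\times3),\quad\Sigma(72\times3),\quad\Sigma(216\times3)
\end{equation}
have $\bar S=V\rtimes H$ with $H=1$, $\{\pm1\}$, $\langle J\rangle$, $Q_8$ and $SL(2,3)$ respectively.

The only irreducible representations of $\Delta(27)$ which are nontrivial on $\mu_3$ are $\mathbf3$ and $\mathbf3^*$, and both extend to $S$. By Gallagher's theorem~\cite{Isaacs}, the representations of $S$ lying over them are obtained by tensoring with those of $H$. The inequivalent irreducible representations of $S$ are therefore
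\begin{equation}
\label{eq:hessian_irreps}
\tau,\qquad\mathbf3\otimes\tau,\qquad\mathbf3^*\otimes\tau\,,
\end{equation}
with $\tau$ running over the irreducible representations of $H$, together with the representations of $V\rtimes H$ induced from nontrivial characters of $V$.
\end{itemize}

\section{\label{sec:CP}Automorphisms and generalized CP transformations}

A generalized CP transformation of $G$ is an antiunitary operator $A=XK$ with $AGA^{-1}=G$. It defines the automorphism $\mathfrak u(g)=Xg^*X^\dagger$. We call an irreducible representation $\mathbf r$ \emph{admissible} if the consistency condition~\cite{FHZ,HLS,Chen}
\begin{equation}
\label{eq:consistency}
X_{\mathbf r}\,\rho^*_{\mathbf r}(g)\,X_{\mathbf r}^\dagger=\rho_{\mathbf r}(\mathfrak u(g)),\qquad g\in G\,,
\end{equation}
has a unitary solution $X_{\mathbf r}$. Only admissible representations can occur in a model invariant under $A$. All representations are admissible exactly when $\mathfrak u$ is class-inverting, that is, when $\mathfrak u(g)$ is always conjugate to $g^{-1}$. By Schur's lemma, two operators give the same outer automorphism exactly when they lie in the same coset $\hat GA$. We count each coset as one CP transformation.

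If all $X_{\mathbf r}$ exist and are symmetric, $\mathfrak u$ is a Bickerstaff-Damhus automorphism (BDA). A BDA exists if and only if the Clebsch-Gordan coefficients can be made real~\cite{BD,Chen}. We shall use the following criterion~\cite{KM,BG}: an automorphism with $\mathfrak u^2=1$ is a BDA if and only if
\begin{equation}
\label{eq:criterion}
\#\{g\in G~|~g\,\mathfrak u(g)=1\}=\sum_{\mathbf r}\dim\mathbf r\,.
\end{equation}

We first remove the dependence on $m$ and $\chi$, by an argument in the spirit of Hall's isoclinism~\cite{Hall}. Let $Z$ be a torus of diagonal matrices commuting with two finite groups $G_1$ and $G_2$, and suppose that $ZG_1=ZG_2$. Here $Z=U(1)$, and a larger torus will be needed in section~\ref{sec:types}. In an irreducible representation $\rho$ of $G_1$, the subgroup $Z\cap G_1$ acts by a character. Extend it to a character $\psi$ of $Z$ and put $\hat\rho(zg)=\psi(z)\rho(g)$. The restriction of $\hat\rho$ to $G_2$ is irreducible, and we call it a \emph{partner} of $\rho$. By symmetry, every irreducible representation of $G_2$ is a partner of one of $G_1$. For an antiunitary $A$ which inverts $Z$ we have two properties.
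\begin{enumerate}
\item[(i)] If $A$ normalizes both groups, the same matrix $X_{\mathbf r}$ solves Eq.~\eqref{eq:consistency} for a representation and for its partner. Indeed, both sides acquire the factor $\psi(z)^*$ under $g\to zg$.
\item[(ii)] If $A$ is class-inverting on $G_2$, then it normalizes $G_1$. Indeed, write $g\in G_1$ as $zs$ with $s\in G_2$. Then $AgA^{-1}=z^{-1}hs^{-1}h^{-1}=hg^{-1}h^{-1}$ for some $h\in G_2\subset ZG_1$.
\end{enumerate}
Every CP transformation of $G$ normalizes $S$. By Eq.~\eqref{eq:G}, a CP transformation of $S$ normalizes $G$ exactly when the singlet $\chi$ is admissible. With (i), it is therefore enough to solve the problem for $S$.

\begin{itemize}
\item $S=C_\alpha$ or $D_\alpha$ with $\alpha\not\sim3$

The elements of order three generate $C_\alpha$, so $A$ normalizes $C_\alpha$. Then $N'=AN_\alpha A^{-1}$ is a normal abelian subgroup of index three. If $N'\ne N_\alpha$, the intersection $N'\cap N_\alpha$ is central in $C_\alpha$ and has index three in $N_\alpha$. This gives $|\alpha|^2=9$, which is excluded. Hence $A$ normalizes $N_\alpha$ and permutes its three joint eigenlines. Up to $\hat G$ we have $X=t(z)$ or $X=t(z)b$. The second form requires $\alpha\sim\bar\alpha$, and is needed only for $C_\alpha$. Now
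\begin{equation}
\label{eq:normalize}
t(z)\,a\,t(-z)=t\big((1-\omega)z\big)\,a,\qquad t(z)\,b\,t(-z)=t(z+\bar z)\,b\,.
\end{equation}
The first relation gives, modulo $\alpha^{-1}\cO$,
\begin{equation}
z=jz_0,\qquad z_0=\frac{1}{\lambda\alpha},\qquad j=0,\pm1\,.
\end{equation}
The number $z_0$ is imaginary for $\alpha=3k$ and real for $\alpha=k\lambda$. The second relation therefore allows all $j$ for $D_{3k}$, and only $j=0$ for $D_{k\lambda}$.

A change of basis by $t(w)$, with $w$ a multiple of $z_0$, acts as
\begin{equation}
t(z)K\to t(z+2w)K,\qquad t(z)bK\to t(z+w-\bar w)\,bK\,.
\end{equation}
It removes $j$ in every case except $X=t(jz_0)b$ with $\alpha=k\lambda$. In that case conjugation by $b$ exchanges $j=\pm1$. These two values are not equivalent to $j=0$, because $A^2=t(2jz_0)\notin\hat G$. Three forms of $X$ remain.

For $X=1$, the automorphism inverts $N_\alpha$ and fixes $a$ and $b$. It sends $(\xi,\tau)$ to $(\xi^*,\tau)$, so the representation is admissible exactly when $\tau\cong\tau^*$. This fails only if $H_\xi=\langle a\rangle$ and $\tau\ne1$. In all other cases $\tau$ can be taken real. The induced matrices are then real on $H$ and diagonal on $N_\alpha$, which gives $X_{\mathbf r}=1$. For $C_\alpha$, six of the nine singlets are excluded. By Eq.~\eqref{eq:fixed}, two doublets are excluded for $D_{3k}$ and nothing is excluded for $D_{k\lambda}$. Thus $D_{k\lambda}$ has a BDA, in agreement with the result for the reflection group $G(k,1,3)$~\cite{Caselli}.

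For $X=b$ and $S=C_\alpha$, the automorphism inverts $a$. It sends $(\xi,\tau)$ to $((\xi^b)^*,\tau^*)$, where $\xi^b(t)=\xi(btb)$. Admissibility means that $\xi^b$ lies in the $\langle a\rangle$ orbit of $\xi$, that is, $\xi$ is fixed by one of the three transpositions. We call a triplet with this property \emph{symmetric}. By Eq.~\eqref{eq:fixed}, all singlets are admissible for $\alpha=k\lambda$, and only those with $\xi=1$ for $\alpha=3k$.

For $X=t(z_0)b$ and $S=C_{k\lambda}$, the action on $N_\alpha$ is the same as for $X=b$, so the same triplets are admissible. However $\mathfrak u(a)=t((1-\omega^2)z_0)\,a^{-1}$, and the diagonal factor generates $N_\alpha/N_{\alpha/\lambda}$. A singlet is therefore admissible exactly when $\xi=1$.

\item $S$ in Eq.~\eqref{eq:hessian}

Here $V$ is the largest normal 3-subgroup of $\bar S$, so $A$ normalizes $\Delta(27)$. The CP transformations are the cosets $HM$, where $M\in GL(2,3)$ normalizes $H$ and has determinant $-1$. The 24 matrices of determinant $-1$ form three conjugacy classes. There are twelve reflections, which have trace 0, and six elements of order eight for each trace $\pm1$. Each class is a single orbit under $SL(2,3)$, because the centralizer of $M$ contains $M$ itself. Representatives are $K$, $X_8K$ and its inverse $X_8^TK$, where
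\begin{equation}
X_8=PFP^{-1},\qquad X_8K\mapsto M_8=-(1+J)\,.
\end{equation}
The three representations in Eq.~\eqref{eq:hessian_irreps} are admissible exactly when $\tau$ is.

For $H=1$, a singlet $\xi$ is admissible if $\xi\circ M=\xi^*$. A reflection allows three singlets. An element of order eight has no eigenvector over $\mathbb F_3$ and allows only the trivial singlet.

For $H=\{\pm1\}$, there are six cosets of reflections and six of elements of order eight. Both $\tau$ are admissible. The four doublets correspond to the four lines in the dual of $V$. A reflection fixes two of these lines and $M_8$ fixes none.

For $H=\langle J\rangle$, the matrix $M$ anticommutes or commutes with $J$, which leaves the cosets of $K$ and $M_8$. The matrix $M_8$ fixes every $\tau$, so only the two real ones are admissible. It also exchanges the coordinate axes with the diagonals, and hence exchanges the two real quartets.

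For $H=Q_8$, the quotient $GL(2,3)/Q_8\cong S_3$ permutes the three nontrivial singlets faithfully, and the CP transformations are its three transpositions. Each excludes two singlets and the four corresponding triplets. The doublet and the octet are the only representations of their dimension, so they are admissible.

For $H=SL(2,3)$ the only coset is that of $K$.

It remains to treat $K$ for $H=\langle J\rangle$ and $SL(2,3)$, and we use Eq.~\eqref{eq:criterion}. We have $g\,\mathfrak u(g)=(gK)^2$. If the square of an antiunitary operator on $\mathbb C^3$ is a scalar, that scalar is real and its cube is one, so it equals one. Thus we may count involutions $(v,M)$ in $V\rtimes GL(2,3)$. Here $M$ must be a reflection and $(1+M)v=0$. Each reflection in the coset gives three vectors $v$, and hence nine elements of $S$. The cosets contain 4 and 12 reflections, which gives 36 and 108 solutions. The sums of dimensions are
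\begin{equation}
7\cdot4+2\cdot4=36,\qquad 7\cdot12+3\cdot8=108\,,
\end{equation}
where $\sum\dim\tau=4$ and 12, and the second terms count two quartets and three octets. Hence $K$ gives a BDA of both $\Sigma(36\times3)$ and $\Sigma(216\times3)$.

\item $\bar S=A_5$, $\Sigma(168)\cong PSL(2,7)$ or $\Sigma(360)\cong A_6$

The unitary normalizer of $S$ modulo phases embeds in $\mathrm{Aut}(S)$. It is thus a finite non-monomial group with $\bar S$ as a normal subgroup, and by Eq.~\eqref{eq:primitive} it equals $\bar S$. So there is at most one CP transformation. One exists, because $S^*$ is conjugate to $S$. The character data used below are taken from Ref.~\cite{ATLAS}.

The triplet of $A_5$ is real, and $X=1$ gives the identity automorphism. The equation $g^2=1$ has $16=1+3+3+4+5$ solutions. The triplet of $\Sigma(168)$ is complex, so $\mathfrak u$ belongs to $PGL(2,7)\setminus PSL(2,7)$. This coset contains $28=1+3+3+6+7+8$ involutions, and we choose $\mathfrak u$ to be one of them. In both cases $\mathfrak u$ is a BDA, and by (i) and (ii) the same holds for $S$.

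The representations of $\Sigma(360\times3)$ have dimensions $1,5,5,8,8,9,10$ for the trivial central character, and $3,3,6,9,15$ for each of the other two. A representation which is determined by its dimension and central character is admissible. Galois conjugation preserves admissibility, so all four triplets are admissible. So are the octet in $\mathbf3\otimes\mathbf3^*$ and its Galois conjugate. The octets separate the two classes of order five in $A_6$, and therefore $\mathfrak u$ fixes these classes.

Suppose that $\mathfrak u$ were inner on $A_6$. We could then arrange $\mathfrak u(g)=\phi(g)g$ with a homomorphism $\phi:S\to\mu_3$. As $S$ is perfect, $\phi=1$, which contradicts $\mathfrak u(\omega1)=\omega^21$. The group $\mathrm{Out}(A_6)\cong Z_2\times Z_2$ acts faithfully on the four classes of orders three and five. Hence $\mathfrak u$ exchanges the two classes of order three, and with them the two real quintets.
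\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|p{7.6cm}|}
\hline\hline
$S$ & $X$ & Number & Admissible representations\\\hline
$C_\alpha$, $\alpha\not\sim3$ & $1$ & 3 & all triplets; singlets $(\xi,1)$\\
$C_{3k}$, $k\ge2$ & $b$ & 3 & symmetric triplets; singlets $(1,\tau)$\\
$C_{k\lambda}$, $k\ge2$ & $b$ & 1 & symmetric triplets; all singlets\\
$C_{k\lambda}$, $k\ge2$ & $t(z_0)\,b$ & 2 & symmetric triplets; singlets $(1,\tau)$\\\hline
$D_{3k}$, $k\ge2$ & $1$ & 3 & all except two doublets\\
$D_{k\lambda}$, $k\ge2$ & $1$ & 1 & all\\\hline
$\Delta(27)$ & $1$ & 12 & $\mathbf3$, $\mathbf3^*$; singlets $(\xi,1)$\\
 & $X_8$, $X_8^T$ & $6+6$ & $\mathbf3$, $\mathbf3^*$; the trivial singlet\\\hline
$\Delta(54)$ & $1$ & 6 & all except two doublets\\
 & $X_8$ & 6 & all except the four doublets\\\hline
$\Sigma(36\times3)$ & $1$ & 1 & all\\
 & $X_8$ & 1 & $\tau$, $\mathbf3\otimes\tau$, $\mathbf3^*\otimes\tau$ with $\tau$ a real singlet\\\hline
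$\Sigma(72\times3)$ & $1$ & 3 & all except $\tau$, $\mathbf3\otimes\tau$, $\mathbf3^*\otimes\tau$ for the two singlets with $\tau(J)=-1$\\\hline
$\Sigma(216\times3)$ & $1$ & 1 & all\\
$Z_3\times A_5$, $Z_3\times\Sigma(168)$ & unique & 1 & all\\
$\Sigma(360\times3)$ & unique & 1 & all except the two quintets\\
\hline\hline
\end{tabular}
\caption{\label{tab:CP}All CP transformations $A=XK$ of the finite irreducible groups $\mu_3\subset S\subset SU(3)$, up to changes of basis which preserve $S$. The third column counts the CP transformations represented by the row. The first row also applies to $C_{3k}$ and $C_{k\lambda}$ with $k\ge2$. The doublets excluded for $X=1$ are the $(\xi,\tau)$ with $H_\xi=\langle a\rangle$ and $\tau\ne1$.}
\end{table}

This exhausts the possible groups, and we obtain our first result.
\begin{quote}
\emph{The CP transformations of a finite irreducible group $G\subset U(3)$, written as in Eq.~\eqref{eq:G}, are those of Table~\ref{tab:CP} for which $\chi$ is admissible. An irreducible representation of $G$ can occur in the model if and only if its partner is admissible according to the table.}
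\end{quote}

The table also shows when $G$ has no CP transformation at all. By Eq.~\eqref{eq:normalize}, the changes of basis $t(jz_0)$ permute cyclically the three singlets $(\xi,\tau)$ with a given $\xi\ne1$. Each of them is thus admissible for exactly one of the three transformations in the first row. Going through the other rows, every singlet of $S$ is admissible for some CP transformation, with one exception:
\begin{equation}
\label{eq:noCP}
S=C_\alpha,\qquad\alpha\not\sim\bar\alpha,\qquad\chi=(1,\tau),\quad\tau\ne1\,.
\end{equation}
These are exactly the irreducible groups for which the triplet alone forbids CP. The smallest has $|\alpha|^2=21$ and $m=3$, and is the group $Z_7\rtimes Z_9$ of order 63.

\section{\label{sec:types}Flavor groups admitting CP for any field content}

By (i) and (ii), an irreducible $G$ has the same class-inverting CP transformations as $S$, and the same BDAs. Among the rows of Table~\ref{tab:CP} with $S$ of type C, only the third admits all singlets. On $N_{k\lambda}$ the ratios $t_0/t_1$ and $t_1/t_2$ are independent $k$th roots of unity. The transpositions send the character $t_1/t_2$ to $t_2/t_1$, $t_0/t_2$ and $t_1/t_0$. For $k\ge3$ this character therefore gives a triplet which is not symmetric.

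For $k=2$ we have $S=Z_3\times A_4$. On the real group $A_4$, the choice $X=b$ gives $g\,\mathfrak u(g)=(gb)^2$. This equals one exactly when $gb$ is one of the six transpositions of $\langle A_4,b\rangle\cong S_4$. Since $6=1+1+1+3$, we have a BDA. In all the remaining rows marked ``all'', a BDA was found in section~\ref{sec:CP}. No group has more than one class-inverting CP transformation.

We now turn to reducible groups. If $G$ is abelian, the only class-inverting automorphism is $g\mapsto g^{-1}$, and it is a BDA. Otherwise the families form an irreducible doublet and a singlet. Take
\begin{equation}
Z=\{\diag(z,z,z')\},\qquad G_2=ZG\cap(SU(2)\times1)\,,
\end{equation}
so that $ZG=ZG_2$. The group $G_2$ is the double cover of a rotation group $R$. This is the dihedral group $\mathrm{Dih}_n$ of order $2n$ with $n\ge2$, or $A_4$, $S_4$ or $A_5$.

A class-inverting automorphism of $G$ is implemented by a block diagonal $A$. The operator $A_0=\diag(i\sigma_2,1)K$ commutes with $SU(2)\times1$ and inverts $Z$. Up to $Z$, every block diagonal antiunitary operator is $wA_0$ with $w\in SU(2)$, and it acts on $G_2$ as conjugation by $w$.

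Let $w$ cover a half-turn, that is a rotation by $\pi$, which normalizes $R$. Then $w^2=-1$, $\mathfrak u^2=1$ and $g\,\mathfrak u(g)=-(gw)^2$. The left-hand side of Eq.~\eqref{eq:criterion} is therefore twice the number $\nu$ of half-turns in the coset $Rw$. The following choices satisfy the criterion.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$R$ & half-turn $w$ & $\nu$ & $\sum\dim\mathbf r$ for $G_2$\\\hline
$\mathrm{Dih}_n$ & about the main axis & $n+1$ & $4+2(n-1)$\\
$A_4$ & in $S_4\setminus A_4$ & 6 & 12\\
$S_4$ & in $R$ & 9 & 18\\
$A_5$ & in $R$ & 15 & 30\\\hline
\end{tabular}
\end{center}
Thus $G_2$ has a BDA, and by (i) and (ii) so does $G$.

Two class-inverting automorphisms differ by conjugation with some $w\in SU(2)$ which preserves every class of $G_2$. The normalizer of $R$ in $SO(3)$ is $\mathrm{Dih}_{2n}$ for $\mathrm{Dih}_n$ with $n\ge3$. It is $S_4$ for $\mathrm{Dih}_2$ and $A_4$, and $R$ itself otherwise. In each case an element of the normalizer outside $R$ moves a class. For $n\ge3$ it exchanges the two classes of $G_2$ outside the cyclic subgroup of index two. For $n=2$ it permutes the three classes of order four nontrivially. For $A_4$ it exchanges the two classes of threefold rotations. Hence $w\in G_2\subset ZG$, and the two automorphisms differ by an inner one.

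We arrive at our main result.
\begin{quote}
\emph{A finite group $G\subset U(3)$ has a class-inverting automorphism if and only if it is reducible, or $S$ is one of
\begin{equation}
\label{eq:main}
\begin{gathered}
Z_3\times A_4,\qquad D_{k\lambda}=D^{(1)}_{3k,k}~~(k\ge2),\qquad\Sigma(36\times3),\\
\Sigma(216\times3),\qquad Z_3\times A_5,\qquad Z_3\times\Sigma(168)\,.
\end{gathered}
\end{equation}
This automorphism is unique up to inner automorphisms and can be chosen to be a BDA. These groups are of type IIA, and all other finite subgroups of $U(3)$ are of type I.}
\end{quote}

The result also constrains flavor groups $G_f$ which act unfaithfully on the leptons. A class-inverting automorphism preserves every normal subgroup, and so descends to every quotient. Hence, if an arbitrary finite $G_f$ is of type IIA or IIB, each of its irreducible triplets has $S$ in the list of Eq.~\eqref{eq:main}.

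Uniqueness does not extend to four families. The group $Z_8\rtimes(Z_2\times Z_2)$ with \texttt{SmallGroups} label $(32,43)$ has a faithful quartet, and it has BDAs which are not related by an inner automorphism~\cite{Chen}.

\section{\label{sec:mixing}$\Delta(3n^2)$ and lepton mixing in the semi-direct approach}

We first compare with Ref.~\cite{DK}, using its labels $\mathfrak u_1,\ldots,\mathfrak u_{11}$. In the defining triplet of $\Delta(3n^2)=N_n\rtimes\langle a\rangle$, the matrices $X=1$ and $X=b$ give $\mathfrak u_3$ and $\mathfrak u_2$, up to inner automorphisms.

For $3\nmid n$ we have $S=C_{n\lambda}$ and $\chi=(\xi,1)$ with $\xi\ne1$, so Table~\ref{tab:CP} leaves only $\mathfrak u_2$ and $\mathfrak u_3$. The automorphism $t(z)\mapsto t(\lambda z)$, $a\mapsto a$ conjugates $\mathfrak u_2$ into $\mathfrak u_1$. For $3\mid n$ and $n>3$, the first two rows of the table are $\{\mathfrak u_3,\mathfrak u_8,\mathfrak u_9\}$ and $\{\mathfrak u_2,\mathfrak u_6,\mathfrak u_7\}$. The field contents listed in Ref.~\cite{DK} for the other five automorphisms are unfaithful. For $n=3$, $\mathfrak u_2$ and $\mathfrak u_3$ are conjugate.

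A model can be faithful without containing a faithful triplet, and we now show that this gives nothing new. Let $n\ge2$. Suppose that the fields together represent $\Delta(3n^2)$ faithfully, that all of them are admissible for $\mathfrak u$, and that $\mathfrak u^2$ is inner. We claim that some faithful triplet is admissible. For $n=3$ this is clear, since the singlets are trivial on the center.

For $n\ne3$, $\mathfrak u$ preserves $N_n$ by the argument of section~\ref{sec:CP}. Written additively, the character group of $N_n$ is $\cO/n\cO$, generated as an $\cO$-module by the first diagonal entry. The map $\sigma\xi=-\xi\circ\mathfrak u$ has the form $\sigma\xi=v\xi$ or $\sigma\xi=v\bar\xi$ with $v$ a unit. An inner automorphism multiplies $v$ by a power of $\omega$. The characters $\xi$ which occur in the fields generate $\cO/n\cO$, and each obeys $\sigma\xi=\omega^j\xi$ for some $j$.

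In the first case $v^2$ is a power of $\omega$, so we may assume $v^2=1$. Then $\xi=\omega^{2j}\xi$, which gives $\sigma\xi=\xi$ for all these characters, and so $\sigma=1$.

In the second case $\omega^{2j}\xi$ is fixed by $\sigma$, so the fixed elements generate $\cO/n\cO$ as a module. The same holds in each $p$-primary component, which therefore contains a fixed element outside any given maximal ideal. The component has either one maximal ideal, or two which are exchanged by $\sigma$. The fixed element is thus a unit of the component. Summing over the primes $p$ gives a fixed unit of $\cO/n\cO$.

In both cases $\sigma$ fixes a unit. The corresponding triplet is faithful and admissible, and it differs from the defining triplet by an automorphism. We conclude that \emph{$\mathfrak u$ is conjugate to $\mathfrak u_2$ or $\mathfrak u_3$ in the outer automorphism group}. There are exactly two classes for $n\ne3$ and one for $n=3$.

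The division into these two classes underlies the two mixing patterns of Ref.~\cite{DK}, and it holds for any lepton triplet with $S=C_\alpha$. In the semi-direct approach the neutrino sector preserves a non-scalar involution, which excludes $\alpha\sim3$. It also preserves an operator $X_\nu K$ which commutes with the involution, with $X_\nu$ symmetric. The involution is diagonal, and we may take it to be $\pm\diag(1,-1,-1)$. For distinct neutrino masses, both operators map each column of $U_\nu$ to itself up to a phase.

The charged lepton symmetry must contain a non-diagonal element, since otherwise one column of the mixing matrix is a coordinate vector. Then $U_l$ equals $F$ up to a diagonal phase matrix on the left. Up to rephasings and permutations, we shall find
\begin{equation}
\label{eq:PMNS}
U_{PMNS}=F^\dagger\,\Phi\begin{pmatrix}1&0&0\\0&\cos\vartheta&\sin\vartheta\\0&-\sin\vartheta&\cos\vartheta\end{pmatrix},
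\end{equation}
with a diagonal phase matrix $\Phi$. In the first row of Table~\ref{tab:CP} a symmetric $X_\nu$ is diagonal, so $\Phi$ is fixed and $\vartheta$ is free. In the second and third rows $X_\nu$ exchanges the last two axes, so $\vartheta=\pi/4$ and one phase in $\Phi$ is free. The fourth row contains no symmetric matrix, because $A^2\notin\hat G$.

For $\vartheta=\pi/4$, the entries of the three columns of Eq.~\eqref{eq:PMNS} are proportional to $1$, $\sin(\varphi+2\pi j/3)$ and $\cos(\varphi+2\pi j/3)$, with $j=0,1,2$ and a real $\varphi$. Hence $\sin\delta_{CP}=0$. Now suppose that the model contains a complex singlet which is trivial on all elements acting diagonally on the leptons, like $\mathbf1'$ of $A_4$. This excludes the first row of the table. The Dirac phase is then trivial for every such group and every CP transformation.

\section{\label{sec:conclusion}Conclusion}

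We have determined all generalized CP transformations of the finite irreducible subgroups of $U(3)$, and the exact field content compatible with each. The problem reduces to a subgroup $S$ of $SU(3)$ and one singlet $\chi$, and the answer is given in Table~\ref{tab:CP}. The groups of Eq.~\eqref{eq:noCP} admit no CP transformation even if only the triplet is present.

CP can be imposed for arbitrary field content exactly for the reducible groups and for the six families of Eq.~\eqref{eq:main}. It is then unique, and a basis with real Clebsch-Gordan coefficients exists. No group of type IIB acts faithfully on three families.

For $\Delta(3n^2)$ with a faithful field content, the CP transformations which square to a flavor transformation form at most two classes. These correspond to the two trimaximal patterns of Ref.~\cite{DK}, and a singlet of the $\mathbf1'$ kind selects the pattern with a trivial Dirac phase.

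\appendix

\section{\label{sec:count}Number of groups with a class-inverting automorphism}

We count the irreducible groups belonging to Eq.~\eqref{eq:main} up to isomorphism. Both $m$ and $\bar S$ are invariants. The abelianization of $\bar S$ is cyclic, and its order $\ell$ is shown in Table~\ref{tab:count}. The different $\bar S$ are distinguished by $|\bar S|$ and $\ell$. For $D_{k\lambda}$, the group $\bar S$ consists of the products $d\pi$ modulo scalars, where $\pi$ is a permutation matrix and $d$ is diagonal with $d^k=1$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|c|}
\hline\hline
$\bar S$ & $|\bar S|$ & $\ell$ & $m$ & Groups of order $m|\bar S|$ & Total up to 2000\\\hline
$A_4$ & 12 & 3 & any & $1+[3|m]$ & 221\\
$Z_k^2\rtimes S_3$, $3\nmid k$ & $6k^2$ & 2 & any & $1+[2|m]$ & 200\\
$Z_k^2\rtimes S_3$, $3\mid k$ & $6k^2$ & 6 & $3\mid m$ & $3+3[2|m]$ & 69\\
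$\Sigma(36)$ & 36 & 4 & $3\mid m$ & $1+[2|m]+[4|m]$ & 31\\
$\Sigma(216)$ & 216 & 3 & $3\mid m$ & 3 & 9\\
$A_5$ & 60 & 1 & any & 1 & 33\\
$\Sigma(168)$ & 168 & 1 & any & 1 & 11\\
\hline\hline
\end{tabular}
\caption{\label{tab:count}Groups with a faithful irreducible triplet and a class-inverting automorphism. The symbol $[p|m]$ equals 1 if $p$ divides $m$, and 0 otherwise.}
\end{table}

In the rows marked ``any'' we have $S=\mu_3\times\bar S$, and we set $m'=m$. In the other rows $\mu_3$ lies in the commutator subgroup, so Eq.~\eqref{eq:G} requires $3\mid m$, and we set $m'=m/3$. In both cases $\chi$ is specified by a singlet of $\bar S$, that is, by some $j\in Z_\ell$.

Tensoring the triplet with a singlet of $\bar S$ gives an isomorphic group and shifts $j$ by a multiple of $m$. For $A_4$ and $\Sigma(36)$, conjugation by $b$ and by an element of $Q_8\setminus\langle J\rangle$ respectively sends $j$ to $-j$. The fifth column of Table~\ref{tab:count} is the number of orbits of $j$ under these operations.

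We must show that different orbits give non-isomorphic groups. The abelianization of $G$ is $\{(y,x)\in U(1)\times Z_\ell\,|\,y^{m'}=\chi(x)\}$, where $y=z$ if $m'=m$ and $y=z^3$ otherwise. It is isomorphic to $Z_e\times Z_{m'\ell/e}$ with $e=\gcd(m',\ell,j)$. This separates all orbits, except possibly for the value of $j$ modulo 3 in the third and fifth rows.

In these two rows $\chi=(\det g)^{m/3}$ as a function on $G$. Every faithful triplet is equivalent to $g\mapsto\psi(g)\gamma(g)$, where $\psi$ is a singlet and $\gamma$ is a Galois automorphism applied to the matrix entries. For $\Sigma(216)$ this follows from Eq.~\eqref{eq:hessian_irreps}. For $D_{k\lambda}$, a triplet is induced from a character $t_0^pt_1^q$ fixed by $b$. This requires $k\mid q$, and since $t_1^k=t_0^k$ the character is a power $t_0^r$. Up to phases the triplet is then $d\pi\mapsto d^r\pi$, and faithfulness requires $\gcd(r,k)=1$.

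Let $\kappa$ be the singlet of $\bar S$ of order three given by $\kappa(d\pi)=(\det d)^{k/3}$, or by $\kappa(P)=\omega$ for $\Sigma(216)$. It satisfies $\kappa(\gamma(g))=\gamma(\kappa(g))$. The value of $j$ modulo 3 is fixed by the exponent $f$ in
\begin{equation}
(\det g)^{2m/3}=\kappa(g)^f\,.
\end{equation}
This relation is preserved by $\gamma$. It is preserved by $\psi$, because the abelianization has order $m$ or $2m$, so that $\psi^{2m}=1$. Finally, $S$ has only one CP transformation, so its unitary normalizer is $\hat G$, and no change of basis can alter $f$. Hence $f$ is an isomorphism invariant, and the fifth column is exact.

Up to order 2000, the first row gives $166+55$ groups. The second gives $124$, $30$, $19$, $9$, $7$, $4$ and $3$ for $k=2,4,5,7,8,10,11$, and one each for $k=13,14,16,17$. The third gives $54+12+3$ for $k=3,6,9$, and the fourth gives $18+9+4$. With the last three rows the total is
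\begin{equation}
221+200+69+31+9+33+11=574\,,
\end{equation}
which is the number found in the computer scan of Ref.~\cite{YD}.

\end{document}
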